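\documentclass{amsart}
\usepackage{amssymb}

\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\A{\mathbb A}
\newcommand\ph\varphi
\newcommand\ep\varepsilon
\newcommand\al\alpha
\newcommand\be\beta
\newcommand\Om\Omega
\newcommand\dd\ddagger
\newcommand\Se{\mathcal S}
\newcommand\RX{\R[\underline X]}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Fibre Theorems for Iterated Sequential Closures]
{Fibre Theorems for Iterated Sequential Closures of Quadratic Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
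Let $P$ be a finitely generated preordering in $\R[X_1,\ldots,X_n]$, describing the set $\Se$, and let $b$ be a polynomial map that is bounded on $\Se$. Netzer's fibre theorem deduces membership in the sequential closure of $P$ from representations on the fibres of $b$. It requires that the bounds for $b$ are certified in $P$ and that the representations have uniformly bounded degree. We remove the first assumption and replace the second by a growth condition that is necessary and sufficient. We then drop uniformity altogether. If every fibre has dimension at most one outside a compact set, the closure of $P$ is reached after
$$\dim b(\Se)+2$$
sequential closures, and this is optimal whenever $\dim b(\Se)\geq1$. For general fibres no countable ordinal is a bound. In one fixed polynomial ring, a polynomial can lie in the sequential closure of every fibre-preordering and still need any prescribed countable successor number of sequential closures of $P$.
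\end{abstract}

\maketitle

\section{Introduction}
Let $g_1,\ldots,g_s\in\RX=\R[X_1,\ldots,X_n]$, let $\Se\subseteq\R^n$ be the set on which all $g_i$ are nonnegative, and let
$$P=\PO(g_1,\ldots,g_s)=\Big\{\sum_{\nu\in\{0,1\}^s}\sigma_\nu g^\nu\mid\sigma_\nu\in\sum\RX^2\Big\},\qquad g^\nu=g_1^{\nu_1}\cdots g_s^{\nu_s}.$$
This preordering is usually smaller than the cone $\Pos(\Se)$ of all polynomials that are nonnegative on $\Se$, so one turns to approximations. The closure $\overline P$ in the finest locally convex topology governs the moment problem, and $P$ has the \textit{strong moment property} (SMP) if $\overline P=\Pos(\Se)$. Explicit identities are available for the elements of the \textit{sequential closure}
$$P^\dd=\{f\mid\exists q\ \forall\ep>0\ \ f+\ep q\in P\},$$
introduced in \cite{km}. Iterating this operation gives a transfinite chain
$$P\subseteq P^{(1)}=P^\dd\subseteq P^{(2)}\subseteq\cdots\subseteq\overline P\subseteq\Pos(\Se).$$

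Suppose $b=(b_1,\ldots,b_t)$ is a tuple of polynomials that is bounded on $\Se$. Schm\"udgen's fibre theorem \cite{sch2} says that
$$\overline P=\bigcap_{r\in\R^t}\overline{P+(b-r)}.$$
Netzer \cite{n} showed that this formula fails for sequential closures, and that $P^\dd\neq\overline P$ can occur. Extending the cylinder theorem of \cite{kms}, he then proved a fibre theorem for $P^\dd$ under two additional assumptions (\cite{n}, Theorems 4.1 and 4.3). Elements $\Lambda_i-b_i$ and $b_i-\lambda_i$ with real $\lambda_i,\Lambda_i$ have to lie in $P$, and the representations on the fibres have to obey a common degree bound. This gives $P^\dd=\overline P$ when all fibres are closed and uniformly stable. His Theorem 5.5 verifies this for certain plane sets, on whose fibres all points at infinity are real, regular and approached by $\Se$.

Cimpri\v c, Marshall and Netzer \cite{cmn} proved that strict bounds for a bounded polynomial are always certified in $P^\dd$. So the first assumption can be avoided at the price of a second sequential closure. They asked when the chain of iterated sequential closures terminates, and constructed convex cones for which it has any given finite length. They also noted that for preorderings little is known beyond the example in \cite{n}. Later work on cylinders, such as \cite{ep,jp}, gives exact representations under conditions on $f$ at infinity.

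We first prove a fibre theorem that describes $P^\dd$ exactly and assumes only that $b$ is bounded on $\Se$ (Theorems \ref{main} and \ref{concrete}). It is formulated for quadratic modules in arbitrary commutative algebras and contains both of Netzer's theorems. It also applies to non-uniform representations: an ordinal measures the failure of uniformity, and bounds the number of sequential closures needed.

One would like a bound for this number that involves no uniformity at all. Our main application (Theorem \ref{curves}) provides one. If each fibre of $b$ on $\Se$ has dimension at most one outside a compact set, then
$$\overline P=P^{(k+2)},\qquad k=\dim b(\Se).$$
Nothing is assumed about the generators, singularities, points at infinity or stability. The number $k+2$ is optimal for every $k\geq1$ (Example \ref{sharp}). In particular $\overline P=P^{(3)}$ for every plane set that admits a nonconstant bounded polynomial.

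For arbitrary fibres there is no such bound, not even a countably infinite one. For every countable ordinal $\al\geq1$ we construct a finitely generated preordering, in a number of variables independent of $\al$, with $1\pm X_1\in P$ and
$$\bigcap_{r\in\R}\big(P+(X_1-r)\big)^\dd\not\subseteq P^{(\al)}$$
(Theorem \ref{counter}). These examples attain the ordinal bound of our fibre theorem. They also show that $\omega_1$ is the best general bound in the question from \cite{cmn}, even for finitely generated preorderings.

\section{Notations and Preliminaries}
Let $A$ be a commutative $\R$-algebra with $1$, equipped with the finest locally convex topology. A \textit{quadratic module} is a set $M\subseteq A$ that contains $1$ and is closed under addition and under multiplication by squares. It is a \textit{preordering} if it is also closed under multiplication. We define $M^\dd$ as in the introduction, and put
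$$M^{(0)}=M,\qquad M^{(\al+1)}=(M^{(\al)})^\dd,\qquad M^{(\al)}=\bigcup_{\be<\al}M^{(\be)}\ \text{ for limit ordinals }\al.$$
The following facts are in \cite{cmn}, Section 1. Convergent sequences span finite dimensional subspaces, and $M^\dd$ is the set of limits of sequences from $M$. If $A$ has countable dimension, then a subset is closed as soon as its intersections with all finite dimensional subspaces are. In that case $M^{(\al)}=\overline M$ for some countable $\al$, since a well-ordered increasing chain of closed sets in a finite dimensional space is countable.

A finitely generated quadratic module is \textit{stable} if for each finite dimensional subspace $U$ there is a finite dimensional subspace $U'$ such that every element of $M\cap U$ can be represented using squares of elements of $U'$ only. The assignment $U\mapsto U'$ is a \textit{stability map}. We call $M$ \textit{archimedean} if for each $a\in A$ there is $N\in\N$ with $N-a^2\in M$. It suffices to check this on algebra generators (\cite{m}, Section 5.2).

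We will use the following theorems, where $P$ and $\Se$ are as in the introduction.
\begin{itemize}
\item[(T1)] If $\Se$ is compact and $f>0$ on $\Se$, then $f\in P$ (\cite{sch1}).
\item[(T2)] Let $M$ be archimedean. If $f$ is positive under every $\R$-algebra homomorphism $A\to\R$ that is nonnegative on $M$, then $f\in M$ (\cite{j}).
\item[(T3)] If $\Se=\emptyset$, then $-1\in P$. If $h>0$ on $\Se$, then $ph\in P$ for some $p\in1+P$. If $h=0$ on $\Se$, then $-h^{2l}\in P$ for some $l\geq1$. All degrees in these identities can be bounded in terms of $n$, $s$ and the degrees of $h$ and the $g_i$ (the Positivstellensatz with degree bounds, see \cite{lpr}).
\item[(T4)] If $A$ and $M$ are finitely generated and $M$ is stable, then $\overline M=M+\sqrt{M\cap-M}$ (\cite{s2}; see \cite{cmn}, Theorem 2.6).
\end{itemize}
For $\ep>0$, $l\geq1$ and large $N$, the univariate polynomial $T+\ep+NT^{2l}$ is a sum of squares. Hence
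\begin{equation}\label{nil}
-h^{2l}\in M\ \Longrightarrow\ h+\ep\in M\text{ for all }\ep>0,
\end{equation}
with degrees that do not depend on $\ep$.

For $q\in\sum A^2$ we consider the vector space of elements that \textit{grow at most like} $q$,
$$A_q=\{w\in A\mid Nq\pm w\in M\text{ for some }N>0\}.$$
We have $A_q\subseteq A_{q+q'}$ for $q'\in\sum A^2$, and $w\in A_{1+w^2}$. So every finite dimensional subspace lies in some $A_q$. In $\RX$ we write $q_d=\sum_{|\mu|\leq d}X^{2\mu}$. Then $q_d\pm X^\mu$ is a sum of squares for $|\mu|\leq2d$. Expanding $(b\pm\eta)^2(q+w)+(b\mp\eta)^2(q-w)$ shows, for all $b\in A$ and $\eta>0$, that
\begin{equation}\label{absorb}
q\pm w\in M\ \Longrightarrow\ \frac{b^2+\eta^2}{2\eta}\,q\pm bw\in M.
\end{equation}

Both of our lower bounds rest on the next observation.

\begin{proposition}\label{lower}
Let $V_0\subseteq V_1\subseteq\cdots$ be subspaces with union $A$. For each $x$ in some index set, let $\hgt(x)$ be an ordinal and let $Q_{x,d}$ $(d\geq0)$ be sequentially closed sets with $M\cap V_d\subseteq Q_{x,d}\subseteq V_d$. Assume that for all $F\in V_d\setminus Q_{x,d}$, $D\geq d$ and $\be<\hgt(x)$ there is $x'$ with $\hgt(x')\geq\be$ and $F\notin Q_{x',D}$. Then
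$$M^{(\al)}\cap V_d\subseteq Q_{x,d}\quad\text{whenever }\al\leq\hgt(x).$$
\end{proposition}
\begin{proof}
We use induction on $\al$. Only the case $\al=\be+1$ needs an argument. Let $F\in V_d\setminus Q_{x,d}$ and $q\in A$. Choose $D\geq d$ with $q\in V_D$, and $x'$ as in the assumption. For small $\ep>0$ we have $F+\ep q\notin Q_{x',D}$, hence $F+\ep q\notin M^{(\be)}$. So $F\notin M^{(\al)}$.
\end{proof}

\section{A transfinite counterexample}
This section shows how badly a fibre theorem without uniformity can fail.

\begin{theorem}\label{counter}
There is $n\in\N$ with the following property. For every countable ordinal $\al\geq1$ there are a finitely generated preordering $P\subseteq\R[X_1,\ldots,X_n]$ with $1\pm X_1\in P$ and a polynomial $f$ such that
$$f\in\big(P+(X_1-r)\big)^\dd\text{ for all }r\in\R,\qquad f\in P^{(\al+1)}\setminus P^{(\al)}.$$
\end{theorem}

Each fibre will contain an infinite chain of affine spaces, consecutive ones being glued in a point. A representation of $f$ requires a bounded polynomial with different values at the two ends of the chain. Its value can only change on a link in which the semi-algebraic set is compact, and the degree needed for this grows along the chain. Obstructions from finite configurations of glued curves are known from \cite{pl}. The use of an unbounded part of the set to control degrees comes from \cite{n}, Section 3.

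Write $\al=1+\gamma$. The set $\{\cos k\mid k\geq1\}$ is countable and has no isolated points. So it is homeomorphic to $\mathbb Q$ and contains a copy $K$ of the compact ordinal space $\omega^\gamma+1$. The Cantor--Bendixson derivatives of $K$ satisfy $K^\gamma\neq\emptyset=K^{\gamma+1}$. We first encode $K$ in one orbit of a linear map.

\begin{proposition}\label{orbit}
There are a linear map $\Phi$ of $\R^9$ with $|\Phi z|=|z|/22$ for all $z$, points $z_k$ $(k\geq1)$ with $0<|z_1|<1$ and $z_{k+1}=\Phi z_k$, and $\rho\in\R[R,Z_1,\ldots,Z_9]$, such that the sets
$$E_k=\{r\in[-1,1]\mid\rho(r,z_k)\leq0\}$$
have the following properties.
\begin{itemize}
\item[(i)] They cover $[-1,1]$, and their interiors in $[-1,1]$ cover $[-1,1]\setminus K$.
\item[(ii)] No point of $K$ is an accumulation point of any $E_k$.
\end{itemize}
\end{proposition}
\begin{proof}
Choose the partial quotients of an irrational number $\theta$ successively, so that the denominators $1=k_0<k_1<\cdots$ of its convergents satisfy
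$$10\cdot22^{k_j}\leq k_{j+1}\leq11\cdot22^{k_j}.$$
Let $\|\cdot\|$ be the distance to the nearest integer. We have $1/(2k_{j+1})<\|k_j\theta\|<1/k_{j+1}$, and $\|k\theta\|\geq\|k_j\theta\|$ for $1\leq k<k_{j+1}$ (see \cite{kh}). So
$$u_k=22^{2k}\sin^2(\pi k\theta)$$
is smaller than $1/10$ if $k$ is one of the $k_j$, and is at least $4$ for all other $k\geq1$.

Put $\eta_j=4\pi k_j/k_{j+1}$, so that $\eta_j<1/10$ and $\eta_j\to0$. For any sequence $(t_j)$ in $[-1,1]$ there is $\vartheta\in\R$ with
\begin{equation}\label{target}
|\cos(k_j\vartheta)-t_j|\leq\eta_j\quad\text{for all }j.
\end{equation}
Indeed, choose $\delta_j\in[0,2\pi/k_j)$ successively with $\cos(k_j(\delta_0+\cdots+\delta_j))=t_j$, and take $\vartheta=\sum_j\delta_j$.

Cover $[-1,1]\setminus K$ by countably many intervals $(a_i-\tau_i,a_i+\tau_i)$, where $a_i\in[-1,1]\setminus K$ and $\tau_i=\operatorname{dist}(a_i,K)/8\leq1/4$. Choose distinct indices $j(i)$ with $\eta_{j(i)}<\tau_i^2/2$. Apply (\ref{target}) with $t_{j(i)}=a_i$ to get $\vartheta_1$, and with $t_{j(i)}=u_{k_{j(i)}}+4\tau_i^2$ to get $\vartheta_2$. In both cases take $t_j=-1$ for the remaining $j$. The closed interval
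$$L_k=\{r\in\R\mid(r-\cos k\vartheta_1)^2\leq\cos k\vartheta_2-u_k\}$$
is then empty unless $k=k_{j(i)}$ for some $i$. In that case its centre is within $\tau_i/8$ of $a_i$, and the square of its radius is within $\tau_i^2/2$ of $4\tau_i^2$. Thus
$$[a_i-\tau_i,a_i+\tau_i]\subseteq L_k\subseteq[a_i-3\tau_i,a_i+3\tau_i]\subseteq\R\setminus K.$$

Now put
$$z_k=22^{-k}\big(1,e^{ik},e^{ik\vartheta_1},e^{ik\vartheta_2},e^{i\pi k\theta}\big)\in\R\times\C^4=\R^9,$$
and let $\Phi$ be coordinatewise multiplication by $z_1$ on $\R\times\C^4$. Listing real parts before imaginary parts, define
$$\rho=(Z_1R-Z_2)^2\big(Z_1^2(Z_1R-Z_4)^2-Z_1^3Z_6+Z_9^2\big).$$
Then $\rho(r,z_k)=22^{-6k}(r-\cos k)^2\big((r-\cos k\vartheta_1)^2-\cos k\vartheta_2+u_k\big)$. So $E_k=\{\cos k\}\cup(L_k\cap[-1,1])$, which gives (i) and (ii).
\end{proof}

We now define the algebra. Let $\widetilde A=\R[R,Z,Y]$, where $Z$ and $Y$ are $9$-tuples of variables. Put $U=Y-Z$ and $U'=Y-\Phi Z$, and let $I$ be the ideal generated by all $U_iU'_j$. Since $R,U,U'$ are linear coordinates, $I$ consists of the polynomials that vanish both for $Y=Z$ and for $Y=\Phi Z$. With one more variable $T$, let $A$ be the algebra of all pairs
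$$F=(F_1,F_2)\in(\R[R,Y]+I)\times\R[R,T]$$
that satisfy
$$F_1(R,0,0)=F_2(R,0),\qquad F_1(R,z_1,z_1)=F_2(R,1).$$
We write $R$ also for $(R,R)\in A$.

The algebra $A$ is generated by a number of elements that does not depend on $\al$. Indeed, the relation $U=\Phi^{-1}U'-\Phi^{-1}(1-\Phi)Y$ shows that $1,U_1,\ldots,U_9$ generate $\widetilde A$ as a module over $\R[R,Y,U_iU_j']$. So the elements
$$R,\quad(Y_i,z_{1,i}T),\quad(U_iU_j',0),\quad(U_iU_j'U_l,0),\quad(0,T(T-1))$$
generate a subalgebra of $A$ that projects onto $\R[R,Y]+I$. As $z_1\neq0$, it contains the kernel $0\times T(T-1)\R[R,T]$ of this projection, and therefore equals $A$.

Put
$$\ell=1-|Y|^2+\rho|Y|^4,\qquad a=\sum_iU_iU_i'\in I,\qquad\widetilde P=\PO(1-R^2,1-|Z|^2,\ell)\subseteq\widetilde A.$$
Let $P\subseteq A$ be the preordering generated by $1-R^2$, by $g=(a^4,T(T-1))$, and by the three elements $(a^2t,0)$ with $t\in\{1-|Z|^2,\ \ell,\ (1-|Z|^2)\ell\}$. Since $(ah,0)\in A$ for every $h\in\widetilde A$, we have
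\begin{equation}\label{conductor}
(a^4h,0)\in P\quad\text{for all }h\in\widetilde P.
\end{equation}
Finally let
$$f=\big(27a^4,\ T^3(T-1)\big)\in A.$$

\begin{proposition}\label{upper}
For each $k$ there is $q\in\sum A^2$ such that for all $r\in E_k$ and $\ep>0$ there is $N>0$ with
$$f+\big(\ep+N(R-r)^2\big)q\in P.$$
\end{proposition}
\begin{proof}
Choose a univariate polynomial $\psi_0$ with $\psi_0(0)=0$, $\psi_0(|z_{k+1}-z_k|^2)=1$ and $0\leq\psi_0<2$ on $[0,4]$. A multiple of $1-(1-T/4)^j$ with $j$ large will do. Put $\psi=\psi_0(|Y-Z|^2)$. By (T1),
$$4-\psi(z_k,Y)^2=s_0+s_1(1-|Y|^2)\quad\text{with }s_0,s_1\in\sum\R[Y]^2.$$
Let $r\in E_k$ and $\ep>0$. The element $s_0+s_1\ell-\rho(r,z_k)s_1|Y|^4$ lies in $\widetilde P$. It differs from $4-\psi^2$ by a sum $\sum_{|\mu|\leq2D}b_\mu Y^\mu$, where the $b_\mu\in\R[R,Z]$ vanish at $(r,z_k)$ and $D$ depends only on $k$. Put $\tilde q=q_D(Y)$. By (\ref{absorb}) with small $\eta$, there is $c\in\sum\R[R,Z]^2$ with
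$$c(r,z_k)<\ep,\qquad4-\psi^2+c\tilde q\in\widetilde P.$$

For $m\in\N$ define
$$\chi=\Big(1-\frac{|Z-z_k|^2}4\Big)^m,\qquad H=\chi\cdot\psi_0(|\Phi Z-Z|^2),\qquad h=\sum_{j\geq0}H\circ\Phi^j.$$
As $H(0)=0$, the series converges to a polynomial $h\in\R[Z]$ with $h(0)=0$ and $h-h\circ\Phi=H$. On the unit ball we have $0\leq\chi\leq1$ and $0\leq H<2$. In particular $h(z_1)\geq H(z_k)=1$.

For $|z|\leq1$, at most one of the points $\Phi^jz$ is within distance $|z_k|/2$ of $z_k$. At each of the others, $H(\Phi^jz)\leq C\,22^{-j}(1-|z_k|^2/16)^m$, where $C$ depends only on $\psi_0$. We can therefore fix $m$ so large that
$$0\leq h(z)\leq3\quad\text{and}\quad\chi(z)^2c(r,z)<\ep\qquad\text{for }|z|\leq1.$$
For large $N$, the polynomial $c'=\ep+N(R-r)^2$ then exceeds $\chi^2c$ on the product of $[-1,1]$ and the unit ball. By (T1), both $c'-\chi^2c$ and $27-2h^2-8\chi^2$ lie in $\widetilde P$. So for $w=h-\chi\psi$ we obtain
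\begin{align*}
27-w^2+2c'\tilde q={}&(27-2h^2-8\chi^2)+(h+\chi\psi)^2\\
&+2\chi^2(4-\psi^2+c\tilde q)+2(c'-\chi^2c)\tilde q\ \in\widetilde P.
\end{align*}
The polynomial $w-h(Y)$ vanishes for $Y=Z$ and for $Y=\Phi Z$, so it lies in $I$. Hence $v=(w/h(z_1),T)$ belongs to $A$. Put $q=(a^4\tilde q,0)\in\sum A^2$. By (\ref{conductor}) and $h(z_1)\geq1$,
$$f+2c'q=gv^2+\Big(a^4\big(27-w^2/h(z_1)^2+2c'\tilde q\big),\,0\Big)\in P.$$
Since $\ep$ was arbitrary, this proves the claim.
\end{proof}

\begin{proposition}\label{notin}
The element $f$ does not belong to $P^{(\al)}$.
\end{proposition}
\begin{proof}
Let $V_d=\{F\in A\mid\deg_YF_1\leq d+8\}$, and note that the leading form of $a^4$ in $Y$ is $|Y|^8$. For $r\in[-1,1]$ let $Q_{r,d}$ be the set of all $F\in V_d$ for which there are globally nonnegative polynomials $\tau_0,\tau_1\in\R[T]$ and $\sigma_k\in\R[Y]$ $(k\geq1)$, with $\deg\sigma_k\leq d$, such that
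\begin{itemize}
\item[(a)] $a(z_k,y)^4\sigma_k(y)\leq F_1(r,z_k,y)$ whenever $\ell(r,z_k,y)>0$,
\item[(b)] $F_2(r,T)=\tau_0+T(T-1)\tau_1$,
\item[(c)] $\tau_1(1)-\tau_1(0)=\sum_{k\geq1}\big(\sigma_k(z_k)-\sigma_k(z_{k+1})\big)$.
\end{itemize}
Put $\hgt(r)=0$ for $r\notin K$, and $\hgt(r)=1+\xi$ for $r\in K^\xi\setminus K^{\xi+1}$. We check the assumptions of Proposition \ref{lower}.

Let $F\in P\cap V_d$. Write $F=S'+Sg+(F',0)$ with $S,S'\in\PO(1-R^2)\subseteq A$ and $F'\in\widetilde P$. Then $0\leq a^4S_1\leq F_1$ on the set described by $\widetilde P$. By Proposition \ref{orbit} (ii), $\rho$ is positive on a nonempty open set of pairs $(r,z)$ with $|r|,|z|<1$. For these pairs the inequality holds for all large $y$, which forces $\deg_YS_1\leq d$. For any $r\in[-1,1]$ take $\sigma_k=S_1(r,z_k,Y)$, $\tau_0=S_2'(r,T)$ and $\tau_1=S_2(r,T)$. Then (a) and (b) hold. Choose $S_0\in\R[R,Y]$ with $S_1-S_0\in I$. The series in (c) telescopes to $S_0(r,z_1)-S_0(r,0)=\tau_1(1)-\tau_1(0)$. So $F\in Q_{r,d}$.

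Next let $F^i\in Q_{r_i,d}$ with $F^i\to F$ and $r_i\to r$, and take corresponding $\sigma^i_k,\tau^i_0,\tau^i_1$. There is a ball around $y=0$ on which $\ell(r',z,y)>0$ for all $|r'|,|z|\leq1$. By compactness, the supremum of $|a(z,\cdot)^4\sigma|$ on this ball bounds the coefficients of $\sigma$, uniformly for $|z|\leq1$ and $\deg\sigma\leq d$. So by (a) the $\sigma_k^i$ are bounded uniformly in $i$ and $k$, and the $k$-th term in (c) is $O(22^{-k})$ uniformly in $i$. By (b), evaluated on $[2,\infty)$, the $\tau^i_j$ have bounded degrees and coefficients. Along a diagonal subsequence all these polynomials converge, and the limits satisfy (a), (b) and (c) for $F$ and $r$. In particular $Q_{r,d}$ is sequentially closed.

Now let $F\in V_d\setminus Q_{r,d}$, $D\geq d$ and $\be<\hgt(r)$. Then $r\in K$, and there are $r_i\neq r$ with $r_i\to r$ and $\hgt(r_i)\geq\be$. Suppose $F\in Q_{r_i,D}$ for all $i$. For fixed $k$ and large $i$ we have $\rho(r_i,z_k)>0$, by Proposition \ref{orbit} (ii). Then (a) applies to all large $y$ and gives $\deg\sigma_k^i\leq d$. The limits from the previous paragraph thus have degree at most $d$. This means $F\in Q_{r,d}$, a contradiction.

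So Proposition \ref{lower} gives $P^{(\al)}\cap V_0\subseteq Q_{r,0}$ for $r\in K^\gamma$. As $f\in V_0$, it remains to show $f\notin Q_{r,0}$. For $d=0$ the right side of (c) is zero. But in an identity $T^3(T-1)=\tau_0+T(T-1)\tau_1$, the nonnegative polynomial $\tau_0$ vanishes to order at least two at $0$ and $1$. So $\tau_1(0)=0$ and $\tau_1(1)=1$, and (c) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
We have $2(1\pm R)=(1\pm R)^2+(1-R^2)\in P$. Propositions \ref{orbit} (i) and \ref{upper} give $f\in(P+(R-r))^\dd$ for $|r|\leq1$, and $P+(R-r)=A$ for $|r|>1$. Proposition \ref{notin} gives $f\notin P^{(\al)}$. That $f\in P^{(\al+1)}$ follows from the fibre theorem below, see Remark \ref{rem} (3).

Now pull $P$ back along a surjection $\R[X_1,\ldots,X_n]\to A$ with $X_1\mapsto R$. The preimage is a finitely generated preordering, and taking preimages under a linear surjection commutes with $\dd$.
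\end{proof}

\section{A Fibre Theorem for Iterated Sequential Closures}
We work in the setting of \cite{n}, Section 4. Let $\Om$ be a nonempty compact Hausdorff space and $B$ a commutative $\R$-algebra. Let $\ph\colon B\to A$ and $\hat{\ }\colon B\to C(\Om,\R)$ be algebra homomorphisms such that $\hat B$ separates points. We often omit $\ph$ from the notation. For $x\in\Om$ and a subspace $W\subseteq A$ let
$$J_x(W)=\Big\{\sum_ib_iw_i\mid w_i\in W,\ b_i\in B,\ \hat b_i(x)=0\Big\}.$$
Given a quadratic module $M\subseteq A$, $f\in A$ and $q\in\sum A^2$, put
$$\Om(f,q)=\{x\in\Om\mid f+\ep q\in M+J_x(A_q)\text{ for all }\ep>0\}.$$
This set can only grow when an element of $M$ is added to $f$, or a sum of squares to $q$. We call a subset of $\Om$ \textit{uniform} for $f$ if it lies in some $\Om(f,q)$. Finite unions of uniform sets are uniform.

Define closed sets $\Om^\al(f)$ as follows. Let $\Om^0(f)=\Om$. Obtain $\Om^{\al+1}(f)$ from $\Om^\al(f)$ by removing all relatively open subsets that are uniform for $f$, and take intersections at limit ordinals. This is a derivation of Cantor--Bendixson type. For the related classical theory of transfinite weak$^*$ sequential closures see \cite{o}.

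\begin{theorem}\label{main}
Assume there is $p\in1+M$ such that $p\,\ph(b)\in M$ whenever $\hat b>0$ on $\Om$. Then the following holds for every $f\in A$.
\begin{itemize}
\item[(i)] We have $f\in M^\dd$ if and only if $\Om$ is uniform for $f$. If $\Om(f,q)=\Om$ and $f\in A_q$, then $f+\ep pq\in M$ for all $\ep>0$.
\item[(ii)] If $\Om^\al(f)=\emptyset$, then $f\in M^{(\al)}$.
\end{itemize}
\end{theorem}

For the proof we first restate the condition on a single fibre.

\begin{proposition}\label{loc}
A point $x$ lies in $\Om(f,q)$ if and only if for each $\ep>0$ there is $c\in\sum B^2$ with $\hat c(x)<\ep$ and $f+cq\in M$. For each $\ep>0$, the set $\Om(f+\ep q,q)$ is a neighborhood of $\Om(f,q)$.
\end{proposition}
\begin{proof}
Let $x\in\Om(f,q)$. Write $f+\frac\ep2q=m+\sum_ib_iw_i$ with $m\in M$, $\hat b_i(x)=0$ and, after scaling, $q\pm w_i\in M$. By (\ref{absorb}), the element $c=\frac\ep2+\sum_i(b_i^2+\eta^2)/(2\eta)$ satisfies $f+cq\in M$. For small $\eta$ we have $\hat c(x)<\ep$.

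Conversely, if $f+cq\in M$, then for every $y$ in the open set $\{\hat c<\ep\}$ we have
$$f+\ep q=(f+cq)+(\ep-\hat c(y))q+(\hat c(y)-c)q\in M+J_y(A_q).$$
This proves both remaining claims.
\end{proof}

The local identities are now glued by a partition of unity, as in \cite{kms}, Theorem 5.3, and \cite{n}, Theorem 4.1. The use of a denominator $p$ goes back to \cite{sch1,sch2}; see also \cite{cmn}, Section 2.

\begin{proof}[Proof of Theorem \ref{main}]
(i) If $f+\ep q'\in M$ for all $\ep>0$, then $\Om(f,1+q'^2)=\Om$.

Conversely, let $\Om(f,q)=\Om$. Enlarging $q$ if necessary we have $f\in A_q$, and after scaling $q$ we have $q\pm f\in M$. Fix $\ep>0$. By Proposition \ref{loc} and compactness there are $c_1,\ldots,c_m\in\sum B^2$ with $f+c_iq\in M$, such that the sets $\{\hat c_i<\ep\}$ cover $\Om$. Take a partition of unity $(e_i)$ subordinate to this cover. By the Stone--Weierstrass Theorem we can approximate the $\sqrt{e_i}$ by elements $\gamma_i\in B$ so well that, with $\delta=1-\sum_i\gamma_i^2$,
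$$|\hat\delta|<\ep\quad\text{and}\quad\sum_i\hat\gamma_i^2\hat c_i<\ep\quad\text{on }\Om.$$
Put $c=\sum_i\gamma_i^2c_i+(\delta^2+\ep^2)/(2\ep)$. Then $0\leq\hat c<2\ep$, and by (\ref{absorb})
$$f+cq=\sum_i\gamma_i^2(f+c_iq)+\Big(\frac{\delta^2+\ep^2}{2\ep}\,q+\delta f\Big)\in M.$$
The assumption on $p$ gives
$$4\ep(2\ep p-c)=p(4\ep^2-c^2)+(c^2+4\ep^2)(p-1)+(c-2\ep)^2\in M.$$
As $q$ is a sum of squares, $f+2\ep pq=(f+cq)+(2\ep p-c)q\in M$.

(ii) We use induction on $\al\geq1$, for all $f$ at once. If $\al$ is a limit ordinal, then by compactness $\Om^\be(f)=\emptyset$ for some $\be<\al$. So let $\al=\be+1$. By compactness again, $\Om^\be(f)\subseteq\Om(f,q)$ for some $q$. If $\be=0$ we apply (i). Otherwise put $f'=f+\ep q$ with $\ep>0$. Sets that are uniform for $f$ are uniform for $f'$, so $\Om^\be(f')\subseteq\Om^\be(f)$. By Proposition \ref{loc}, $\Om^1(f')$ is disjoint from $\Om^\be(f)$. Hence $\Om^\be(f')=\emptyset$, and $f'\in M^{(\be)}$ by induction. Thus $f\in M^{(\al)}$.
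\end{proof}

We now specialize to a tuple $b=(b_1,\ldots,b_t)\in A^t$. Take $B=\R[T_1,\ldots,T_t]$ and $\ph(T_i)=b_i$. Let $\Om$ be a subset of $\R^t$, on which $B$ acts by evaluation. Then $J_r(A)$ is the ideal $(b-r)=(b_1-r_1,\ldots,b_t-r_t)$.

\begin{theorem}\label{concrete}
Assume one of the following.
\begin{itemize}
\item[(a)] $M$ is a quadratic module containing all $\Lambda_i-b_i$ and $b_i-\lambda_i$, for real numbers $\lambda_i\leq\Lambda_i$, and $\Om=\prod_i[\lambda_i,\Lambda_i]$.
\item[(b)] $M\subseteq\RX$ is a finitely generated preordering describing $\Se$, and $\Om$ is a closed ball around $0$ whose interior contains $b(\Se)$.
\end{itemize}
Then
$$M^\dd=\Big\{f\mid\exists q\in\sum A^2\ \ \forall r\in\Om\ \ \forall\ep>0\ \ f+\ep q\in M+J_r(A_q)\Big\},$$
and $\Om^\al(f)=\emptyset$ implies $f\in M^{(\al)}$. Suppose in addition that $A$ and $M$ are finitely generated and that all $M+(b-r)$, $r\in\Om$, have a common stability map, with respect to the generators of $M$ and the $\pm(b_i-r_i)$. Then
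$$M^\dd=\overline M=\bigcap_{r\in\Om}\overline{M+(b-r)}.$$
\end{theorem}
\begin{proof}
In case (a) take $p=1$. In case (b) write $\Om=\{|r|^2\leq N\}$, and use (T3) to find $p\in1+M$ with $p(N-|b|^2)\in M$. In both cases $\{c\in B\mid p\,\ph(c)\in M\}$ is a quadratic module of $B$ that contains the polynomials defining $\Om$, and is therefore archimedean. By (T2) it contains every polynomial that is positive on $\Om$. So Theorem \ref{main} applies.

For the last part let $f$ lie in all $\overline{M+(b-r)}$. By (T4) and (\ref{nil}) we have $f+\ep\in M+(b-r)$ for all $r\in\Om$ and $\ep>0$. The stability map, applied to $\R f+\R$, yields one finite dimensional space $W$ with $f+\ep\in M+J_r(W)$ for all $r$ and $\ep$. Choosing $q\in1+\sum A^2$ with $W\subseteq A_q$, we get $f\in M^\dd$. The other inclusions are obvious.
\end{proof}

\begin{remark}\label{rem}
(1) Let $W$ be a $B$-submodule of $A$ with generators $w_1,\ldots,w_l$. Then $J_x(W)\subseteq J_x(A_q)$ for $q=1+\sum w_i^2$. So Theorems 4.1 and 4.3 of \cite{n} are contained in the case $p=1$, and the closedness of the fibres required there is not needed. For quadratic modules, unlike preorderings, boundedness of $b$ on $\Se$ is not enough; see \cite{n}, Example 5.6.

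(2) In case (b), the set $\Om\setminus b(\Se)$ is uniform for every $f$. Indeed, by (T3) there is one finite dimensional $W$ with $-1\in M+J_r(W)$ for all these $r$, and $4f=(f+1)^2-(f-1)^2$.

(3) Consider $P\subseteq A$ and $f$ from Section 3, with $b=R$ and $\Om=[-1,1]$. By Propositions \ref{upper} and \ref{loc}, each $E_k$ is uniform for $f$. So Proposition \ref{orbit} (i) shows that $\Om^1(f)\subseteq K$ and that all singletons are uniform. By induction, $\Om^{1+\xi}(f)\subseteq K^\xi$ for all $\xi$. Hence $\Om^{\al+1}(f)=\emptyset$ and $f\in P^{(\al+1)}$. This completes the proof of Theorem \ref{counter}. As $f\notin P^{(\al)}$, it also shows that the bound in Theorem \ref{main} (ii) is attained at $\al+1$.
\end{remark}

\section{Applications and Examples}
In this section $P=\PO(g_1,\ldots,g_s)\subseteq\RX$ describes a nonempty set $\Se$. Our first application was known with $P^{(2)}$ in place of $P^\dd$ (\cite{cmn}, Section 2).

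\begin{corollary}
Every polynomial $f$ that is bounded and nonnegative on $\Se$ lies in $P^\dd$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{concrete} with $b=f$. For $r\geq0$ write $f=r+(f-r)$, and for $r<0$ use Remark \ref{rem} (2).
\end{proof}

We come to the main application, in which no uniformity is assumed.

\begin{theorem}\label{curves}
Let $b\in\RX^t$ be bounded on $\Se$, and let $k=\dim b(\Se)$. Assume that each fibre $\Se_r=\Se\cap b^{-1}(r)$ has dimension at most one outside some compact set, which may depend on $r$. Then
$$\overline P=P^{(k+2)}.$$
\end{theorem}

We use the standard uniform bounds in polynomial rings over a field (see \cite{ds}). For ideals generated in degree at most $d$, the radicals, minimal primes and pairwise intersections are generated in degrees bounded in terms of $n$ and $d$. The number of minimal primes is bounded in the same way, and so are the degrees needed to express an element of degree at most $d$ by given generators. By the \textit{points at infinity} of an affine curve we mean the complex points of the smooth projective models of its components at which some coordinate has a pole.

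\begin{proposition}\label{extend}
Let $E\subseteq\A^n$ be a reduced curve of degree $e$ over $\R$. Let $h\in\RX$ have poles of order at most $d$ at all points at infinity of $E$. Then $h$ agrees on $E$ with a polynomial whose degree is bounded in terms of $n$, $e$ and $d$.
\end{proposition}
\begin{proof}
Choose general real linear forms $x,y$. Then $x\colon E\to\A^1$ is finite of degree $e$, and on $E(\C)$ we have $y=O(1+|x|)$ and $h=O(1+|x|^d)$. For almost all $\xi\in\C$, the form $y$ separates the points $p_1,\ldots,p_e$ over $\xi$. Consider
$$H(\xi,T)=\sum_ih(p_i)\prod_{j\neq i}(T-y(p_j)),\qquad\Delta(\xi,T)=\sum_i\prod_{j\neq i}(T-y(p_j)).$$
Their coefficients are holomorphic in $\xi$ off a finite set, are $O(1+|\xi|^{d+e})$, and commute with conjugation. So they are real polynomials of degree at most $d+e$. On $E$ we have $H(x,y)=h\,\Delta(x,y)$, and $\Delta(x,y)$ does not vanish identically on any component. Since $E$ is cut out by polynomials of degree at most $e$, its ideal is generated in bounded degree. The bound for ideal membership thus gives $h'$ of bounded degree with $H(x,y)=h'\Delta(x,y)$ on $E$. Then $h=h'$ on $E$.
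\end{proof}

The next proposition cuts each fibre once more. The distinction between curves with and without bounded functions is that of \cite{s1,pl}, and the closedness argument is that of \cite{ps}. What matters here is that all degrees are independent of the fibre. By the \textit{degree} of a representation $\sum_\nu\sigma_\nu g^\nu+\sum_iu_ih_i$ in $P+(h_1,h_2,\ldots)$ we mean the largest degree of the $\sigma_\nu$ and $u_i$.

\begin{proposition}\label{sub}
In the situation of Theorem \ref{curves}, let $f\in\overline P$. There are $l,D\in\N$ such that for each $r\in\R^t$ there is $c\in\RX^l$, of degree at most $D$, with the following properties.
\begin{itemize}
\item[(i)] $|c|<1$ on $\Se_r$.
\item[(ii)] For all $v\in\R^l$ and $\ep>0$, the polynomial $f+\ep$ has a representation of degree at most $D$ in $P+(b-r,c-v)$.
\end{itemize}
\end{proposition}
\begin{proof}
Call a quantity \textit{controlled} if it has an upper bound independent of $r$, $v$ and $\ep$.

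\textit{The curves.} The part of $\Se_r$ outside a large ball has dimension at most one, and is defined by a controlled number of polynomials of controlled degree. By quantifier elimination, its projection to each coordinate plane lies on a plane curve of controlled degree. The equations of these curves define a variety of dimension at most one. Let $C_1,\ldots,C_m$ be those of its irreducible components that meet $\Se_r$ in an infinite set, and let $C$ be their union. Then $\Se_r\setminus C$ is bounded. The $C_i$ are geometrically irreducible, and their number and degrees are controlled.

Say that a point at infinity of $C_i$ is \textit{reached} if it is a limit of points of $\Se_r\cap C_i$. Such a point is real. Call $C_i$ \textit{rigid} if all its points at infinity are reached.

\textit{The tuple $c$.} Suppose $C_i$ is not rigid, and let $e$ be its degree. Choose $h$ of controlled degree $d_0$ that vanishes on the other $C_j$ but not on $C_i$. For $d\geq e$, the products $hu$ with $\deg u\leq d$ span a space of functions on $C_i$ of dimension at least $e(d-e+1)$. Indeed, for general linear forms $x,y$, the monomials $x^\kappa y^\lambda$ with $\kappa\leq d-e$ and $\lambda<e$ are linearly independent on $C_i$.

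The hyperplane at infinity cuts out a divisor of degree $e$, to which the reached points contribute at most $e-1$. So having no pole at the reached points imposes at most $(e-1)(d+d_0)$ linear conditions on this space. For a controlled $d$, the solutions form a space of dimension at least two. We obtain a polynomial of controlled degree that is nonconstant on $C_i$, bounded on $\Se_r\cap C_i$ and zero on the other $C_j$.

Let $c$ consist of these polynomials, one for each non-rigid $C_i$, together with all $h_i$ and $h_iX_j$. Here the $h_i$ generate the ideal of $C$, and their number and degrees are controlled. (If $C$ is empty, take $h_1=1$.) All entries of $c$ are bounded on $\Se_r$. After scaling and adding zero entries, (i) holds and the length $l$ is independent of $r$.

The tuple $c$ vanishes on the rigid curves, and a point outside $C$ is determined by the value of $c$ at it. So $\Se'=\Se_r\cap c^{-1}(v)$ is finite for $v\neq0$. For $v=0$ it is the union of a finite set and the sets $\Se_r\cap C_i$ with $C_i$ rigid. By B\'ezout's Theorem, these finite sets have controlled size.

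\textit{Degree reduction on $\Se'$.} Fix $d$. Suppose a polynomial $F$ of degree at most $d$ agrees on $\Se'$ with a sum of terms $h^2g^\nu$, and consider one such term. Let $E$ be the union of the rigid curves on which $g^\nu$ is not identically zero; if $v\neq0$, let $E$ be empty.

We have $0\leq h^2g^\nu\leq F$ on $\Se'$. The zeros of $g^\nu$ on the components of $E$ have controlled order, and every point at infinity of $E$ is reached. So $h$ has poles of controlled order at these points. By Proposition \ref{extend} and interpolation, some $h'$ of controlled degree agrees with $h$ on $E$ and on the finite part of $\Se'$. At all other points of $\Se'$ we have $g^\nu=0$. So $h$ may be replaced by $h'$.

\textit{Closedness.} Let $I'$ be the vanishing ideal of $\Se'$, and let $d'$ bound the degrees of the $h'$. In the space of polynomials of degree at most $d'$, choose a complement $W_\nu$ of $\{h\mid hg^\nu\in I'\}$. Consider the linear map that sends a tuple of Gram matrices for the spaces $W_\nu$ to the class of $\sum_\nu\sigma_\nu g^\nu$ modulo $I'$. Its kernel contains no nonzero positive semidefinite tuple, so the image of the positive semidefinite cone is closed. Hence the elements of $P+I'$ of degree at most $d$ form a closed set. As $d$ was arbitrary, $P+I'$ is closed, and so it contains $f$.

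Taking $d=\deg f$, we get $f=\sum_\nu\sigma_\nu g^\nu+h$ with $h\in I'$ and all degrees controlled. By (T3) and (\ref{nil}), $h+\ep$ has a representation of controlled degree in $P+(b-r,c-v)$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
Let $f\in\overline P$. For each $r$ take $c$ as in Proposition \ref{sub}. By (T3) there is $p\in1+P$ with $p(1-|c|^2)\in P+(b-r)$, and the degrees in these representations are bounded independently of $r$. List the coefficients of $c$ and of all polynomials in these representations, including the polynomials that are squared. The validity of the representations, together with property (ii), is a semi-algebraic condition on $r$ and this list. So we can choose the list as a semi-algebraic function of $r$. Triangulate the compact set $\overline{b(\Se)}$, which has dimension $k$, so that this function is continuous on each open simplex. (See \cite{vdd} for semi-algebraic choice and triangulation.)

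We claim that there is $q^*\in\RX$ such that, for every $\ep>0$, every nonempty compact subset $L$ of an open simplex is uniform for $f+\ep q^*$. To see this we apply Theorem \ref{main} to
$$A'=C(L,\R)[\underline X]/(b-r),\qquad B'=C(L,\R)[T_1,\ldots,T_l],\qquad\Om'=L\times\{|v|\leq1\}.$$
Here $r$ denotes the tuple of coordinate functions on $L$. Let $P'\subseteq A'$ be the preordering generated by the $g_i$. The continuous data define $c\in(A')^l$ and $p\in1+P'$ with $p(1-|c|^2)\in P'$. Let $\ph\colon B'\to A'$ be the $C(L,\R)$-algebra homomorphism with $\ph(T_j)=c_j$. The quadratic module of $B'$ generated by $1-|T|^2$ is archimedean, and the homomorphisms to $\R$ that are nonnegative on it are the evaluations at points of $\Om'$. So by (T2), $p$ satisfies the assumption of Theorem \ref{main}.

Let $x=(r^0,v)\in\Om'$, and let $c^0\in\RX^l$ be the value of $c$ at $r^0$. In $A'$ we have
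$$b_i-r_i^0=\ph(r_i-r_i^0),\qquad c_j^0-v_j=\ph(T_j-v_j)+(c_j^0-c_j),$$
and the coefficients of $c_j^0-c_j$ vanish at $r^0$. So property (ii) gives $f+\ep\in P'+J_x(W)$ for all $\ep>0$, where $W$ is spanned over $\R$ by the monomials of degree at most $2D$. We may assume $\deg f\leq D$. Theorem \ref{main} (i) now yields $f+\ep pq_D\in P'$ for all $\ep>0$.

The degree of $pq_D$ in $\underline X$ is at most $2D'$, for some $D'$ independent of $L$. Put $q^*=q_{D'}$. Nonnegative continuous functions are squares, so $Nq^*-pq_D$ is a sum of squares in $A'$ for large $N$. Hence $f+\ep q^*\in P'$ for all $\ep>0$. Lift such a representation to $C(L,\R)[\underline X]$ and evaluate it at the points $r\in L$. This gives representations of $f+\ep q^*$ in $P+(b-r)$ whose degree is independent of $r\in L$, and proves the claim.

Fix $\ep>0$, put $F=f+\ep q^*$, and let $\Om$ be a ball as in Theorem \ref{concrete} (b). Let $\Sigma_i$ be the $i$-skeleton of the triangulation, with $\Sigma_{-1}=\emptyset$. By the claim, each point of $\Sigma_i\setminus\Sigma_{i-1}$ has a neighborhood in $\Sigma_i$ that is uniform for $F$. By Remark \ref{rem} (2), $\Om\setminus\Sigma_k$ is uniform as well. So $\Om^i(F)\subseteq\Sigma_{k-i}$ for $1\leq i\leq k+1$. Theorem \ref{concrete} gives $F\in P^{(k+1)}$, and therefore $f\in P^{(k+2)}$.
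\end{proof}

In the plane, the assumption on the fibres holds for every nonconstant $b$.

\begin{corollary}\label{plane}
If $n=2$ and some nonconstant polynomial is bounded on $\Se$, then $\overline P=P^{(3)}$.
\end{corollary}

The following example, which builds on the one in \cite{n}, Section 3, shows that Theorem \ref{curves} is optimal for every $k\geq1$. The case $k=1$ shows the same for Corollary \ref{plane}.

\begin{example}\label{sharp}
Let $P\subseteq\R[X_1,\ldots,X_k,Y]$ be generated by all $(X_i+2)(1-X_i)$ and $X_i(X_j+1)$, which together define $[-2,-1]^k\cup[0,1]^k$, and by
$$g_1=Y^3,\qquad g_2=Y+X_1+1,\qquad g_3=\big(1-(1+X_1)Y\big)\prod_{i=1}^k(1-X_iY)(2-X_iY).$$
Take $b=(X_1,\ldots,X_k)$. Over $[0,1]^k$ the fibres are compact. Over $x\in[-2,-1]^k$ the fibre is the half-line $[-1-x_1,\infty)$, and since $g_2$ is a generator, the fibre-preordering contains all polynomials that are nonnegative on it. By (T1) and Schm\"udgen's fibre theorem, $P$ has (SMP). In particular $Y\in\overline P$. We show that $Y\notin P^{(k+1)}$.

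Let $V_d=\{F\mid\deg_YF\leq d\}$. For $x\in[0,1]^k$ let $\hgt(x)$ be the number of zero coordinates of $x$. Let $Q_{x,d}$ consist of all $F\in V_d$ with
$$F(x,Y)=\sum_{\nu\in\{0,1\}^3}\sigma_\nu g^\nu(x,Y),\qquad\sigma_\nu\in\sum\R[Y]^2,\quad\deg\sigma_\nu\leq d.$$
The set $\Se$ contains $[-2,-1]^k\times[1,\infty)$. So every term in a representation of $F\in P\cap V_d$ lies in $V_d$, and $P\cap V_d\subseteq Q_{x,d}$. All $g^\nu$ are positive on $[0,1]^k\times[\frac18,\frac14]$. So the $\sigma_\nu$ stay bounded when $F$ and $x$ converge, and $Q_{x,d}$ is sequentially closed.

Let $F\in V_d$, $D\geq d$ and $x_i=0$. Let $x^\tau$ arise from $x$ by replacing $x_i$ with $\tau>0$. Suppose $F\in Q_{x^\tau,D}$ for all small $\tau$, with sums of squares $\sigma_\nu^\tau$. For small $\tau$, all $g^\nu(x^\tau,Y)$ are at least $1$ on $[\frac4{3\tau},\frac5{3\tau}]$. So $\sigma_\nu^\tau=O(\tau^{-d})$ on this interval, and the coefficient of $Y^j$ in $\sigma^\tau_\nu$ is $O(\tau^{j-d})$. Along a sequence $\tau\to0$, the $\sigma_\nu^\tau$ therefore converge to sums of squares of degree at most $d$. Hence $F\in Q_{x,d}$.

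So Proposition \ref{lower} applies and gives $P^{(k)}\cap V_d\subseteq Q_{0,d}$ for all $d$. As these sets are sequentially closed, $Y\in P^{(k+1)}$ would imply
$$Y\in\PO(Y^3,1+Y,1-Y)\subseteq\R[Y].$$
In such a representation, every sum of squares that is not multiplied by $Y^3$ vanishes at $0$. The whole sum is then divisible by $Y^2$, which is impossible.
\end{example}

\begin{remark}
The fibres in Theorem \ref{counter} have large dimension, which we have not tried to minimize, and we do not claim that those preorderings have (SMP). Our results do not decide whether a finite bound as in Theorem \ref{curves} holds for fibres of dimension two.
\end{remark}

\end{document}
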